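# Gradient Production of Massive Neutrinos without Schwinger Suppression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter-density gradients in neutron stars create neutrino–antineutrino pairs. By analogy with the Schwinger effect, a neutrino mass $m$ has been expected to turn this process off exponentially once the potential gradient falls below $m^2$. We include the chiral mixing that the analogy omits and find no such suppression. For a Majorana neutrino we obtain the exact mass dependence for every profile: it is a velocity factor. For a Dirac neutrino the mass opens a resonant channel, and the rate per area of a wide step tends to a constant that can exceed the rate of a sharp interface. A smooth star can then produce Dirac neutrinos as fast as one containing a first-order phase boundary.

---

An electric force $g$ creates charged pairs of mass $m$ at a rate proportional to $g^2e^{-\pi m^2/g}$ [1]. The weak potential of a neutron star (NS) attracts neutrinos and repels antineutrinos [2], and the same formula has been applied to its gradient [3]. For $m=0.05$ eV and a smooth star, the exponent is then of order $10^6$. Tanin and Wang recently showed that a sharp density jump escapes this suppression, and they studied its effect on NS cooling [4]. Their rates neglect the mixing of the two chiralities, are equal for Dirac and Majorana neutrinos, and retain the exponential for wide steps. They left the full mass dependence open. A later study of new leptonic forces also uses the Schwinger form [5].

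Chiral mixing is known to reshape the spectrum in uniform matter, where the mass gap moves to nonzero momentum [6,7]. Kiers and Weiss noted that a Dirac neutrino can therefore be reflected without reversing its momentum [7]. The kinematics of pair creation at a boundary is discussed in Refs. [7,8], and creation by a uniform, time-dependent potential in Ref. [9]. To our knowledge, the rate for a static gradient with chiral mixing has not been calculated.

In this *Letter* we calculate it exactly for a Majorana neutrino, and in the gradual limit for a Dirac neutrino. Neither a sharp interface nor an ultralight neutrino is needed for production. We set $\hbar=c=k_B=1$ and neglect gravity and rotation, as in Ref. [4].

**Massive Neutrinos in a Chiral Potential.—** Let $U=-V$ be the depth of the matter potential. In the chiral basis,

$$
H=\Gamma D+W,\quad D=i\boldsymbol\sigma\cdot\nabla,\quad
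\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
W=\begin{pmatrix}-U&M\\M^\dagger&U_R\end{pmatrix}.\tag{1}
$$

The blocks act on flavor. Dirac neutrinos have $U_R=0$, while Majorana neutrinos have $U_R=U^*$ and $M=M^T$. A flavor-independent potential separates Eq. (1) into mass eigenstates, so we take one flavor with $M=m$ unless stated otherwise.

Consider a step of width $l$ with $U(\mp\infty)=U_\mp$, for example

$$
U(z)=\frac{U_-+U_+}{2}-\frac{\Delta U}{2}\tanh\frac zl ,\qquad \Delta U=U_--U_+>0 .
$$

We take $U_+>0$ and write $g=|U'(z)|$. The benchmark of Ref. [4] is $U_-=33$ eV and $U_+=13$ eV. The frequency $E=-\omega$ and the transverse momentum $\mathbf k$ are conserved.

In uniform matter a normalized mode obeys $(\Gamma p+W)u=Eu$. Here $p=\pm|\mathbf p|$ is the eigenvalue of $D$, positive for negative helicity. The quantity $v=u^\dagger\Gamma u=\partial E/\partial p$ measures the chirality of the mode. We call the mode *active* if $v>0$, and a *neutrino level* if also $p>0$. Dirac modes with $v<0$ are *sterile*.

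We want the rate before Pauli blocking. The incoming neutrino levels are then empty, and all other incoming modes with $E<0$ (the *sea*) are filled. In terms of the flux-normalized scattering matrix $S$, the rate per area is [10]

$$
\dot n_\perp=\int_{E<0}\frac{dE\,d^2k}{(2\pi)^3}\,N(E,k),\qquad
N=\sum_{a\in\text{neutrino}}\ \sum_{b\in\text{sea}}|S_{ab}|^2 .\tag{2}
$$

At $m=0$ this is the rate of Ref. [4].

The choice of initial state matters. Filling every level below the displaced mass gap gives a state that already contains neutrinos, up to $p=U$ (Majorana) or $p=U/2$ (Dirac). That state is wholly or partly Pauli blocked. Equation (2) gives the rate at which empty levels are filled, which is the quantity needed when matter absorbs neutrinos.

**Exact Majorana Rate.—** With the massless Hamiltonian $h=D-U(\mathbf x)$, the Majorana Hamiltonian reads

$$
H=\begin{pmatrix}h&m\\m&-h\end{pmatrix}.
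$$

This is the structure behind Anderson's theorem for disordered superconductors [11]. Suppose $h\psi=\epsilon\psi$, and let $(\alpha,\beta)$ be a unit eigenvector of the constant matrix $\left(\begin{smallmatrix}\epsilon&m\\m&-\epsilon\end{smallmatrix}\right)$. Then $(\alpha\psi,\beta\psi)$ is an exact solution with $E^2=\epsilon^2+m^2$, for any static $U(\mathbf x)$.

At fixed $E<-m$, the two signs of $\epsilon$ give all the solutions. Their chirality $v=\epsilon/E$ does not depend on position, and the sector with $\epsilon<0$ is active. Its current is the massless current times the constant $v$, which cancels from flux ratios. No modes propagate for $|E|<m$. Hence

$$
N\big(-\sqrt{\epsilon^2+m^2},\,k\big)=N_0(\epsilon,k),\tag{3}
$$

where $N_0$ is the massless result for the same profile. Changing variables in Eq. (2) gives

$$
\dot n_\perp^{\rm Maj}=\int_{-U_-}^{-U_+}d\epsilon\,\frac{|\epsilon|}{\sqrt{\epsilon^2+m^2}}\int\frac{d^2k}{(2\pi)^3}\,N_0(\epsilon,k).\tag{4}
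$$

For the tanh step, $N_0$ is the closed form in Eq. (4) of Ref. [4]. For every shape, width and mass,

$$
\frac{U_+}{\sqrt{U_+^2+m^2}}\le\frac{\dot n_\perp^{\rm Maj}}{\dot n_\perp|_{m=0}}\le\frac{U_-}{\sqrt{U_-^2+m^2}} .\tag{5}
$$

At the benchmark, a mass of $0.1$ eV lowers the rate by at most $3\times10^{-5}$ of its value, whether $l$ is a femtometer or a kilometer.

**The Ungapped Weyl Node.—** The exponential is absent for a reason that applies to any number of flavors. At $\mathbf p=0$, each eigenvalue $w(z)$ of $W$ is twofold degenerate in spin. Near a simple eigenvalue the spectrum is $E\simeq w\pm v|\mathbf p|$, a gapless cone whenever $v\neq0$. The same degeneracy occurs in chiral crystals [12]. A massive particle in a vector potential has $v=0$ at $\mathbf p=0$, whereas a neutrino with $m\ll U$ has $v\simeq1$.

Pairs are created where $w(z)=E$. In Supplemental Sec. S1 we show that, as $l\to\infty$ at fixed $k^2l$, the probability tends to

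$$
N_{\rm node}=\exp\left(-\frac{\pi v k^2}{|w'|}\right).\tag{6}
$$

The derivation allows any $M$ and flavor-dependent potentials. It requires that the roots $p$ at the given $E$ stay real and distinct along the step. Equation (6) has the form of massless tunneling at a smooth junction [1,13], with no mass term added to $k^2$. Integrating over $\mathbf k$ and using $dE=|w'|dz$ gives the rate per volume from each node,

$$
\dot n_{\rm node}=\frac{w'^2}{8\pi^3v}.\tag{7}
$$

For one flavor, $w=-\sqrt{U^2+m^2}$ (Majorana) or $w=-\tfrac12(U+\sqrt{U^2+4m^2})$ (Dirac), so

$$
\dot n_{\rm node}=\frac{g^2}{8\pi^3}\times
\begin{cases}
v, & v=U/\sqrt{U^2+m^2}\quad\text{(Majorana)},\\[4pt]
(1+v)^2/4v, & v=U/\sqrt{U^2+4m^2}\quad\text{(Dirac)}.
\end{cases}\tag{8}
$$

The first line agrees with the exact Eq. (4).

**Resonant Dirac Production.—** Dirac neutrinos have a second and much larger channel. Their bands are

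$$
E=-\frac U2\pm\sqrt{\left(p-\frac U2\right)^2+m^2}.\tag{9}
$$

The gap lies where an empty neutrino level, $E\simeq p-U$, meets a filled sterile level, $E\simeq-p$. These have equal momenta and opposite velocities. A sterile sea state that reaches the layer $U=2\omega$ is therefore *reflected as an active neutrino*. The hole left in the sea is a sterile antineutrino. Tunneling through the gap prevents this conversion, so a gentler gradient makes production more certain.

In Supplemental Sec. S2 we count the modes that convert. For a smooth, strictly decreasing step and $0<m<U_+/2$, the result is

$$
\boxed{\ \lim_{l\to\infty}\dot n_\perp^{\rm Dirac}=\frac1{8\pi^2}\sum_{\pm}\int_m^{m+\Delta U/2}dx\,\left[\frac{U_\pm}2-\sqrt{x^2-m^2}\right]_+^2\ }\tag{10}
$$

where $[y]_+=\max(y,0)$. The limit is positive and independent of the shape of the step. For $m\ll U_+,\Delta U$ it becomes

$$
\lim_{l\to\infty}\dot n_\perp^{\rm Dirac}\simeq\frac{U_-^3-[2U_+-U_-]_+^3}{192\pi^2}.\tag{11}
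$$

At the benchmark this is $19\ \text{eV}^3$. The sharp-interface rate, which is the maximum found in Ref. [4], is $(\ln4-1)\Delta U^3/60\pi^2=5.2\ \text{eV}^3$. A wide step thus produces 3.6 times as many pairs as a sharp one.

The approach to this plateau is derived in Supplemental Sec. S3. For $l\to\infty$ at fixed $m^2l$, the modes with $U_+/2<\omega<U_-/2$ and $k<\omega$ have

$$
N=\begin{cases}2(1-P),&k<U_+-\omega,\\ 1-P^2,&k>U_+-\omega,\end{cases}
\qquad
P=\exp\left[-\frac{2\pi m^2}{g\sqrt{1-k^2/\omega^2}}\right],\tag{12}
$$

with $g$ evaluated at $U=2\omega$. The plateau sets in for $l\gg\Delta U/4\pi m^2$, which is $30\ \mu$m for $m=0.1$ eV. This is the range of widths in which the Schwinger formula predicts that production stops.

**A Neutron Star without an Interface.—** Let $U(r)$ decrease smoothly from $U_0$ at the center to zero at radius $R$. For numerical values we use $U=U_0(1-r^2/R^2)$, with $U_0=33$ eV and $R=10$ km. Then $g\le1.3\times10^{-9}\ \text{eV}^2$.

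For a Majorana neutrino with $m\ll U_0$, Eq. (8) gives

$$
\dot N^{\rm Maj}=\int d^3x\,\frac{g^2}{8\pi^3}=\frac{2U_0^2R}{5\pi^2}\simeq3\times10^{27}\ \text{s}^{-1}.\tag{13}
$$

For a Dirac neutrino, conversion is complete when $m\gg\sqrt{g/2\pi}\sim10^{-5}$ eV. Oscillation data require this of at least two mass eigenstates. Define $r_\omega$ by $U(r_\omega)=2\omega$. A sterile sea state arriving from infinity reaches this sphere if its angular momentum satisfies $L<\omega r_\omega$. There it turns into a neutrino moving outward. There are $\int 2L\,dL=\omega^2r_\omega^2$ such modes, each carrying a flux $d\omega/2\pi$. For $m\ll U_0$ their total flux is

$$
\dot N^{\rm Dirac}=\int_0^{U_0/2}\frac{d\omega}{2\pi}\,\omega^2r_\omega^2
=\frac1{24\pi}\int_0^R U^3\,r\,dr
=\frac{U_0^3R^2}{192\pi}\simeq2\times10^{38}\ \text{s}^{-1}.\tag{14}
$$

We omit rays on the inner side of the resonance, since they are trapped and supply no steady current.

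Equations (13) and (14) are rates per species before Pauli blocking. The corresponding rate for the sharp interface of Ref. [4], at radius 8 km, is $1.6\times10^{38}\ \text{s}^{-1}$. For a smooth star that work estimates $10^{29}\ \text{s}^{-1}$, and only for an ultralight neutrino.

**Absorption and Heating.—** A neutrino created at $r_\omega$ rises to its turning point and falls back to $r_\omega$. If it has not been absorbed, it then rejoins the sterile sea. Along this arc its occupation obeys

$$
\dot f=-\gamma\,(f-f_{\rm eq}),\qquad f_{\rm eq}=\frac1{e^{(\delta\mu-\omega)/T}+1}.
$$

Here $\gamma$ is the sum of the absorption and emission rates. The imbalance $\delta\mu$ is defined with the full chemical potentials, for example $\delta\mu=\mu_s-\mu_u-\mu_e$ for $\nu_es\leftrightarrow ue^-$.

The arc starts with $f=1$ and ends with $1-f=(1-f_{\rm eq})(1-e^{-\tau})$, where $\tau=\int\gamma\,dt$. The steady production rate and heating power are therefore

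$$
\begin{pmatrix}\dot N_{\rm steady}\\ \mathcal H\end{pmatrix}
=\int_0^{U_0/2}\frac{d\omega}{2\pi}\,
\frac{1}{e^{(\omega-\delta\mu)/T}+1}
\begin{pmatrix}1\\ \delta\mu-\omega\end{pmatrix}
\int_0^{\omega r_\omega}2L\,dL\,\big(1-e^{-\tau}\big).\tag{15}
$$

This result uses only the ordinary vacuum outside the star, so it does not depend on an initial state inside.

Take $\delta\mu\gg U_0,T$. For $\tau\gg1$, Eq. (15) returns Eq. (14). For $\tau\ll1$ and uniform $\gamma$, it gives $\dot N_{\rm steady}=\gamma N_{\rm conn}$, where $N_{\rm conn}$ is the number of levels on these arcs. The End Matter shows that $N_{\rm conn}\ge1.4\times10^{33}$, compared with $3.8\times10^{34}$ levels per species behind the benchmark interface. At equal $\gamma$, the smooth star thus retains more than 3% of the benchmark absorption-limited rate.

The heat released per absorption is $\delta\mu-\omega$, because the escaping antineutrino carries away the energy $\omega$. Reference [4] uses $\delta\mu+\Delta U$ instead. The difference is the negative potential energy of the absorbed neutrino. In particular, absorption at $\delta\mu=0$ cools the star for either kind of profile.

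**Discussion.—** A neutrino mass does not shut off gradient production. The Majorana result, Eq. (4), is exact. The node and plateau results are limits of large width, and the stellar rates are semiclassical, with $U_0R\sim10^{12}$.

Two conclusions suggested by the unmixed calculation change. First, a cold NS cannot place a lower bound on the lightest neutrino mass through the Schwinger factor, because that factor is absent. Second, the unblocked Dirac and Majorana rates of a smooth star differ by the factor $5\pi U_0R/384\simeq7\times10^{10}$, even though $m\ll U_0$.

These results do not establish an observable signal. For $\delta\mu\gg U_0$, the reaction that absorbs neutrinos also emits ordinary antineutrinos, and the End Matter shows that this releases more heat in unpaired matter. Realistic cooling calculations should therefore concentrate on imbalances of up to a few times $U_0$.

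## End Matter

### Flavor-dependent potentials

Take three Dirac flavors with positive, strictly decreasing depths $U_1\ge U_2\ge U_3$ and an invertible $M$. Assume that the six eigenvalues of $\Gamma p+W$ are simple along the rays.

By Weyl's inequality, the ordered eigenvalues differ by at most $\|M\|$ from the ordered list formed from the three numbers $p-U_j$ and three copies of $-p$. For $j=1,2,3$, entries $j$ and $j+3$ of that list are

$$
\min(p-U_j,-p)\quad\text{and}\quad\max(p-U_j,-p).
$$

These are the small-mass bands of a single flavor with depth $U_j$.

Invertibility of $M$ forces the left-handed part $u_L$ of every eigenvector to be nonzero. Hence $\partial_zE=-u_L^\dagger U'u_L>0$, and each ray is a graph over $p_z$, as in Sec. S2. Bands of opposite helicity can cross, but they are coupled only at order $1/l$. The Landau–Zener probability at a transversal crossing is then $O(1/l)$.

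Taking $l\to\infty$ and then $\|M\|\to0$, the plateau is the sum of Eq. (11) over the three depths. It is independent of the mixing angles.

### Levels connected to the exterior

For the parabolic star, measure $r$ in units of $R$, and $p$ and $\omega$ in units of $U_0$. A neutrino level has $r^2=1-\omega-p$, and it lies outside the resonance if $p<\omega$.

A ray can reach any radius at which $rp$ exceeds its angular momentum, provided this also holds along the way. The function $r^2p^2=(1-\omega-p)p^2$ increases for $p<2(1-\omega)/3$. For $\omega\le2/5$ this range contains all $p<\omega$, so every such level is connected to the resonance. These levels also have $r\ge5^{-1/2}$. Since $r^2dr=r\,d\omega/2$ at fixed $p$,

$$
N_{\rm conn}\ge\frac{(U_0R)^3}{\pi\sqrt5}\int_0^{2/5}d\omega\int_0^\omega p^2dp
\simeq3.0\times10^{-4}(U_0R)^3\simeq1.4\times10^{33}.
$$

### Comparison with ordinary emission

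In unpaired degenerate matter at $T\to0$, phase space gives $\gamma\propto(\delta\mu-\omega)^2$ [14]. The same reaction empties active sea levels, which have $\omega=U+|\mathbf p|$. This is ordinary antineutrino emission, the source of rotochemical heating [15].

In a region of depth $U<\delta\mu$, the heat from absorbed neutrinos is at most $C\,\delta\mu^3U^3/3$, even if every level with $E<0$ is kept full. With the same constant $C$, ordinary emission gives

$$
C\int_0^{\delta\mu-U}p^2(\delta\mu-U-p)^3dp=\frac{C(\delta\mu-U)^6}{60}.
$$

The ratio is at most $20U^3\delta\mu^3/(\delta\mu-U)^6$. For $U=33$ eV and $\delta\mu=1$ keV it is below $10^{-3}$, with or without a sharp interface.

## Supplemental Material

### S1. Transmission through the node

Take $\mathbf k$ along $x$. The stationary equation is

$$
\phi'=(-i\sigma_zQ+k\sigma_y)\phi,\qquad Q=\Gamma(E-W),\tag{S1}
$$

and it conserves $\phi^\dagger\Gamma\sigma_z\phi$. Let $W$ be a $C^2$ function of $s=z/l$ whose first two derivatives are integrable. A dot denotes $d/ds$.

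We assume that the eigenvalues $p_a(s)$ of $Q$ are real and distinct, including at $s=\pm\infty$. We also assume that their zeros are simple and do not lie at infinity. For one Dirac flavor, the eigenvalues are real and distinct whenever $\omega>U_-/2+m$. Throughout, $\kappa=k\sqrt l$ is held fixed.

*Separating the branches.* Write $Q=X\Lambda X^{-1}$ with $\Lambda={\rm diag}(p_a)$. Because $\Gamma Q$ is Hermitian, the eigenvectors can be normalized so that $X^\dagger\Gamma X={\rm diag}(\pm1)$. The diagonal of $A=X^{-1}\dot X$ is then imaginary, and we remove it by rephasing the eigenvectors. Define

$$
B_{ab}=\frac{iA_{ab}}{p_a-p_b}\ \ (a\ne b),\qquad B_{aa}=0,\qquad \phi=X\left(1+\frac{\sigma_zB}{l}\right)\xi .
$$

Using $-i[\Lambda,B]=A$, Eq. (S1) becomes exactly

$$
\xi'=(-i\sigma_z\Lambda+k\sigma_y+\mathcal R)\,\xi,\qquad
\mathcal R=\left(1+\frac{\sigma_zB}{l}\right)^{-1}\left[\frac{2ik}{l}\sigma_xB-\frac{\sigma_z(AB+\dot B)}{l^2}\right].\tag{S2}
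$$

The remainder satisfies $\int\|\mathcal R\|dz=O(l^{-1/2})$. Without it, each branch obeys a massless Weyl equation,

$$
\chi'=(-ip_a\sigma_z+k\sigma_y)\chi .\tag{S3}
$$

*Controlling the remainder.* We need the propagator of Eq. (S3) to be bounded uniformly in $l$. The region $|p_a|<2k$ has length $O(kl)$. There $|(\chi^\dagger\chi)'|\le2k\chi^\dagger\chi$, so the norm changes by at most a factor $e^{O(\kappa^2)}$. Elsewhere, direct differentiation gives

$$
I\equiv\chi^\dagger\left(1+\frac k{p_a}\sigma_x\right)\chi,\qquad I'=\left(\frac k{p_a}\right)'\chi^\dagger\sigma_x\chi .\tag{S4}
$$

In this region $\tfrac12\chi^\dagger\chi\le I\le\tfrac32\chi^\dagger\chi$, so $|(\ln I)'|\le2|(k/p_a)'|$. The total variation of $k/p_a$ over the region is bounded because the zeros are simple. The propagator is therefore uniformly bounded.

Grönwall's inequality now shows that $\mathcal R$ changes the transfer matrix by $O(l^{-1/2})$. The matrix $S$ is obtained by inverting one block of the flux-normalized transfer matrix. That inverse is a transmission matrix and has norm at most one, so $S$ also changes by $O(l^{-1/2})$.

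*Taking the limit.* Let an active branch $p_a$ change sign once, at $z_0$, and set $z-z_0=\sqrt l\,y$. On any interval $|y|\le Y$, Eq. (S3) converges to

$$
\partial_y\chi=(-i\dot p_a\,y\,\sigma_z+\kappa\sigma_y)\chi .
$$

For $|y|>Y$, Eq. (S4) fixes $\chi^\dagger\chi$ up to a relative error $O(1/Y)$, while $\chi^\dagger\sigma_z\chi$ is exactly conserved. The intensities of both traveling waves are thus constant there to the same accuracy.

Letting $l\to\infty$ and then $Y\to\infty$ gives Sauter's transmission probability for a linear potential [1], $\exp(-\pi\kappa^2/|\dot p_a|)$. Differentiating the dispersion relation at fixed $E$ gives $vp_a'+w'=0$ at the node, which yields Eq. (6).

All terms in Eq. (2) are nonnegative, so Fatou's lemma gives

$$
\liminf_{l\to\infty}\ l\,\dot n_\perp\ \ge\ \sum_{\rm nodes}\int ds\,\frac{\dot w^2}{8\pi^3v}.\tag{S5}
$$

The integral covers the nodes whose frequencies meet the assumptions above. This excludes exponential suppression of the total rate.

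For $m=0$ and the tanh step, $\int\dot n_{\rm node}\,dz=\Delta U^2/24\pi^3l$. Reference [4] has 16 in place of 24 because it uses the peak gradient across the whole step.

### S2. The Dirac plateau

Let $U$ be smooth with $U'<0$, and let its derivatives decay exponentially at infinity. For $k>0$, the four bands in Eq. (9), with $p=\pm\sqrt{p_z^2+k^2}$, are nondegenerate. The upper and lower bands are at least $2m$ apart, and the two helicities could coincide only if $|\mathbf p|U=0$.

We use the standard multicomponent WKB result [16]. On an isolated band whose rays are open and have only simple turning points, each incoming flux follows its classical ray with probability tending to one as $l\to\infty$.

Solving Eq. (9) for $U$ gives the rays explicitly:

$$
U(z)=F(p)\equiv\omega+p+\frac{m^2}{p-\omega}.\tag{S6}
$$

Since $U$ is monotone, each ray is a graph of $z$ over $p_z$. There are thus no closed rays that could support resonant tunneling. Turning points occur at $p_z=0$ and at $|p-\omega|=m$, and they are simple except on a null set of $(\omega,k)$.

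Differentiating at fixed $E$ gives $v=|u_L|^2F'(p)$. A mode is therefore active for $|p-\omega|>m$ and sterile for $|p-\omega|<m$. We now trace each outgoing neutrino backward. It contributes one to $N$ exactly when its ray began as a sterile mode.

*The branch $p>\omega$.* Here $F$ has its minimum $2(\omega+m)$ at $p=\omega+m$. The active and sterile parts join inside the step only if $U_+<2(\omega+m)<U_-$. Both then end at $z=-\infty$, with

$$
p_{\rm act},\,p_{\rm st}=\frac{U_-}2\pm\sqrt{x^2-m^2},\qquad x=\frac{U_-}2-\omega\in\left(m,\ m+\frac{\Delta U}2\right).
$$

Traced backward from $p_{\rm act}$, the value of $p$ decreases. If it reaches $k$ first, then $p_z$ changes sign and the ray returns to an empty neutrino level. Conversion therefore occurs exactly when $k<p_{\rm st}$.

*The branch $0<p<\omega$.* Here $F$ has its maximum $2(\omega-m)$ at $p=\omega-m$. The two parts join inside the step only if $U_+<2(\omega-m)<U_-$. Both then end at $z=+\infty$, with

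$$
p_{\rm act},\,p_{\rm st}=\frac{U_+}2\mp\sqrt{x^2-m^2},\qquad x=\omega-\frac{U_+}2\in\left(m,\ m+\frac{\Delta U}2\right).
$$

Traced backward from $p_{\rm act}$, the value of $p$ increases to $p_{\rm st}$. Conversion occurs whenever the outgoing neutrino level exists, that is, when $k<p_{\rm act}$.

Every other outgoing neutrino traces back to an empty neutrino level. The node affects only $k=O(l^{-1/2})$ and does not contribute to the limit.

Finally, $0\le N\le2$, and $N$ vanishes outside a bounded region of $(\omega,k)$ that does not depend on $l$. The limit can therefore be taken inside Eq. (2). A disk $k<k_0$ contributes $k_0^2/8\pi^2$ per unit frequency, and the two branches give the two terms of Eq. (10).

### S3. The crossover and two checks

Now let $l\to\infty$ at fixed $m^2l$. The mixing angle is $O(m/|U-2\omega|)$, so conversion is confined to a layer of width $O(\sqrt l)$. Within it we may write $U=2\omega-gz$.

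Expand about one of the resonant momenta $p_z=\pm\omega c$, where $c=\sqrt{1-k^2/\omega^2}$. For the upper sign, the envelopes of the two negative-helicity modes obey

$$
\begin{pmatrix}-ic\,\partial_z+gz&m\\m&ic\,\partial_z\end{pmatrix}\begin{pmatrix}a_L\\a_R\end{pmatrix}=0 .\tag{S7}
$$

The omitted terms are $O(1/l)$ within the layer, so their integrated effect vanishes in the limit. Removing the common phase $e^{-igz^2/4c}$ turns the diagonal entries into $\mp ic\,\partial_z+gz/2$. This is Sauter's problem with mass $m$, speed $c$ and force $g/2$. The probability of crossing without conversion is $P=e^{-2\pi m^2/gc}$. The other sign of $p_z$ gives the same value.

If $k<U_+-\omega$, neutrinos can leave in both directions, and each outgoing level has occupation $1-P$. If $k>U_+-\omega$, the outward-moving neutrino turns around and crosses the layer again. The two crossings draw on different incoming sterile modes, so their contributions to Eq. (2) add without interference:

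$$
N=(1-P)P+(1-P)=1-P^2 .
$$

This gives Eq. (12). At $P=0$, its integral is

$$
\frac1{8\pi^2}\int_{U_+/2}^{U_-/2}d\omega\left(\omega^2+[U_+-\omega]_+^2\right),
$$

which reproduces Eq. (11).

*Weak mixing.* To first order in $m^2/g$, both lines of Eq. (12) equal $4\pi m^2/gc$. With $d\omega=g\,dz/2$, the rate per volume is $m^2U^2/8\pi$. This agrees with the golden rule for the mass term,

$$
\int\frac{d^3p}{(2\pi)^3}\,2\pi m^2\,\delta(2|\mathbf p|-U)=\frac{m^2U^2}{8\pi}.
$$

*Normal incidence.* For one Dirac flavor,

$$
Q=\frac U2+\begin{pmatrix}E+U/2&-m\\m&-(E+U/2)\end{pmatrix}.
$$

At $k=0$ the first term only adds a phase to the solutions of Eq. (S1). What remains is the vector-coupled problem with half the potential. For the tanh step, with the gap inside the step, its exact transmission probability is [4]

$$
P=\frac{\sinh(\pi lq_+)\sinh(\pi lq_-)}{\sinh\!\big[\frac{\pi l}2(\frac{\Delta U}2+q_+-q_-)\big]\sinh\!\big[\frac{\pi l}2(\frac{\Delta U}2-q_++q_-)\big]},
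$$

where $q_\pm=\sqrt{x_\pm^2-m^2}$ and $x_\pm=|U_\pm/2-\omega|$. Here $x_++x_-=\Delta U/2$ and $x_+x_-=gl\,\Delta U/8$. For $l\to\infty$ at fixed $m^2l$,

$$
-\ln P\ \to\ \frac{\pi lm^2}{2}\left(\frac1{x_+}+\frac1{x_-}\right)=\frac{2\pi m^2}{g},
$$

in agreement with Eq. (12).
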